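\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{H\arabic{hypothesis}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\KK}{\mathbb K}
\newcommand{\bP}{\mathbf P}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cB}{\mathscr B}
\newcommand{\cH}{\mathscr H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
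\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Optimal rates for conditioned Markov walks]
{Optimal rates for Markov walks conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G50, 60F05, 60J05. Secondary 60G40, 60B20}
\keywords{Markov chain, exit time, harmonic function, Berry--Esseen bound}

\begin{abstract}
Let $(y+S_n)_{n\ge0}$ be a centred Markov walk and let $\tau_y$ be its exit time from the positive half-line. Under a second moment condition on excursions, we show that the limit theorems for $\PP_x(\tau_y>n)$ and for the law of $y+S_n$ given $\tau_y>n$ hold at the rate of the ordinary central limit theorem, up to a truncated moment. The bound covers all $y\in\RR$. Under the spectral gap hypotheses of Grama, Lauvergnat and Le Page it gives the optimal exponent. It applies to affine recursions and to products of random matrices with only two moments. For independent increments it gives a bound linear in the Lyapunov ratio, as conjectured by Denisov, Tarasov and Wachtel.
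\end{abstract}

\maketitle

\section{Introduction}

Let $(X_n)_{n\ge0}$ be a Markov chain with state space $\XX$ and let $S_n=f(X_1)+\dots+f(X_n)$ be a centred real additive functional. Write $\PP_x$ for the law of the chain started at $x$ and, for $y\in\RR$, put
\[
\tau_y=\inf\{k\ge1:\ y+S_k\le0\}.
\]
We ask how accurately Brownian motion describes $\PP_x(\tau_y>n)$ and the law of $y+S_n$ on the event $\{\tau_y>n\}$, and how little has to be assumed for this.

For independent increments of finite variance the limit theorems are classical, see Iglehart \cite{Ig} and Bolthausen \cite{Bo76}. With three moments, Nagaev \cite{Na} and Aleshkyavichene \cite{Al} approximated $\PP(\tau_y>n)$ with an absolute error $O(n^{-1/2})$. For fixed $y$ this is the size of the probability itself. Grama and Xiao \cite{GX} found a main term valid for all $y$. Their relative error is $O(n^{-\delta/(4(3+\delta))}\log n)$ under $2+\delta$ moments. Denisov, Tarasov and Wachtel \cite{DTW1,DTW2} reached the order $n^{-1/2}$ under three moments. Their bound contains the cube of the Lyapunov ratio, and they expect the first power to suffice.

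For Markov chains the reference result is due to Grama, Lauvergnat and Le Page \cite{GLL}. Under spectral gap and moment hypotheses they construct a harmonic function $V$ and prove that, when $V(x,y)>0$,
\begin{equation}\label{eq:GLL}
\PP_x(\tau_y>n)\sim\frac{2V(x,y)}{\sigma\sqrt{2\pi n}},\qquad
\PP_x\big(y+S_n\le t\sigma\sqrt n\,\big|\,\tau_y>n\big)\to1-e^{-t^2/2}.
\end{equation}
Their relative error is $O(n^{-\ee})$ for a small unspecified $\ee>0$, with $t$ bounded and $y$ well below $\sqrt n$. The proof follows the method of Denisov and Wachtel \cite{DW}. It rests on a coupling with Brownian motion, which requires more than two moments and limits the rate. Particular models are studied in \cite{GLP,GLLa,GQX}. To our knowledge the true order of the error has not been determined in this setting.

We show that conditioning causes no loss of accuracy. Suppose that the excursions of the walk from some set of states are centred, up to a bounded coboundary, and are dominated by a variable $\xi$ with $\EE\xi^2<\infty$. Theorem \ref{th:main} bounds the relative error in \eqref{eq:GLL} by the error in the ordinary central limit theorem plus $\EE(\xi^2\min(1,\xi/\sqrt n))$. It is uniform in $t$ and, with the main term of \cite{GX}, covers every $y$. There are three main consequences.
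\begin{itemize}
\item Under the hypotheses of \cite{GLL}, which provide moments of some order $q>2$, the relative error is $O(n^{-1/2})$ if $q>3$, and $O(n^{-\delta/2})$ for every $\delta<q-2$ otherwise. These exponents are optimal.
\item Both statements in \eqref{eq:GLL} hold with two moments for affine recursions, for products of random matrices and for positive recurrent countable chains.
\item The inequality of \cite{DTW1,DTW2} holds with the first power of the Lyapunov ratio.
\end{itemize}

We use no coupling, duality or Wiener--Hopf factorization. The martingale approximation is that of Gordin \cite{Go}, as in \cite{GLL}, but taken along return times. Stochastic domination is also the moment assumption of Denisov and Zhang \cite{DZ}. We first prove a bound of Nagaev type by reflection, with an odd test function as in \cite{DTW1,DTW2}. The local estimates used there are replaced by an inequality in which the unknown error bounds itself, a device familiar from Bolthausen \cite{Bo82}. We then turn the absolute error into a relative one by following the walk through dyadic parabolic boxes, in the spirit of boundary regularity in homogenization \cite{AL}.

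Section \ref{sec:res} states the results and Section \ref{sec:appl} their applications. Sections \ref{sec:mart}--\ref{sec:harm} construct the harmonic function. The absolute error is bounded in Section \ref{sec:abs} and the main theorem is proved in Section \ref{sec:rel}. The Appendix treats the unconditioned walk and checks the hypotheses in the examples.

The letters $C$ and $c$ stand for large and small positive constants which may change from line to line. They never depend on $n$, $x$, $y$ or $t$. We write $y^+=\max(y,0)$ and $\EE(Z;A)=\EE(Z\one_A)$. The standard normal distribution function is $\Phi$, and $(B_t)$ is a standard Brownian motion.

\section{Notations and results}\label{sec:res}

By a Markov walk we mean a sequence $(X_n,S_n)_{n\ge0}$ in $\XX\times\RR$, with $S_0=0$ and natural filtration $(\cF_n)$, such that the law of $(X_{n+1},S_{n+1}-S_n)$ given $\cF_n$ is a fixed kernel evaluated at $X_n$. This includes the additive functionals above. Fix a measurable set $\KK\subseteq\XX$. Let $\theta_0=0$, $\theta_{i+1}=\inf\{k>\theta_i:X_k\in\KK\}$ and $\theta=\theta_1$. We measure the size of the first excursion by
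\[
\eta=\sqrt\theta+\max_{k\le\theta}|S_k|,\qquad w(x)=(\EE_x\eta^2)^{1/2}.
\]

\begin{hypothesis}[Domination]\label{H1}
We have $w(x)<\infty$ for all $x\in\XX$. There is a random variable $\xi\ge1$ with $\EE\xi^2<\infty$ such that $\PP_x(\eta>u)\le\PP(\xi>u)$ for all $x\in\KK$ and $u>0$.
\end{hypothesis}

\begin{hypothesis}[Centring]\label{H2}
There is a bounded measurable function $r$ on $\KK$ such that $\EE_x(S_\theta+r(X_\theta))=r(x)$ for all $x\in\KK$.
\end{hypothesis}

\begin{hypothesis}[Central limit theorem]\label{H3}
For some $\sigma>0$,
\[
\beta_n:=\sup_{x\in\KK}\,\sup_{u\in\RR}\big|\PP_x(S_n\le u\sigma\sqrt n)-\Phi(u)\big|\underset{n\to\infty}{\longrightarrow}0 .
\]
\end{hypothesis}

Our rate is the sequence $\ee_n\to0$ defined by
\[
\ee_n=\omega(\sqrt n)+\max_{1\le k\le n}\sqrt{k/n}\;\beta_k,\qquad\text{where}\quad
\omega(l)=\EE\big(\xi^2\min(1,\xi/l)\big).
\]
Thus $\ee_n=O(n^{-\delta/2})$ if $0<\delta\le1$, $\EE\xi^{2+\delta}<\infty$ and $\beta_n=O(n^{-\delta/2})$.

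\begin{theorem}\label{th:V}
Assume \ref{H1}--\ref{H3}.
\begin{enumerate}
\item For all $x\in\XX$ and $y\in\RR$ the limit $V(x,y)=\lim_n\EE_x(y+S_n;\tau_y>n)$ exists. It is non-decreasing in $y$, it satisfies $0\le V(x,y)\le C(y^++w(x))$, and
\[
V(x,y)=\EE_x\big(V(X_1,y+S_1);\tau_y>1\big).
\]
\item For $x\in\KK$ and $y>0$ we have $|V(x,y)-y|\le C(1+y)\,\omega(1+y)$. For every $x\in\XX$, $V(x,y)/y\to1$ as $y\to\infty$.
\item There is $y_0>0$ such that $V(x,y)>0$ if and only if, for some $k\ge1$,
\[
\PP_x(X_k\in\KK,\ y+S_k\ge y_0,\ \tau_y>k)>0.
\]
\end{enumerate}
\end{theorem}

For $t\ge0$ and $u>0$ set
\[
L(u,t)=\frac{\Phi(t+u)-\Phi(t-u)}{u},\qquad L(0,t)=\frac2{\sqrt{2\pi}}\,e^{-t^2/2}.
\]
Here is the main result.

\begin{theorem}\label{th:main}
Assume \ref{H1}--\ref{H3}. For all $n\ge1$, $x\in\XX$, $y\in\RR$ and $t\ge0$,
\begin{multline}\label{eq:main}
\left|\PP_x\big(y+S_n>t\sigma\sqrt n,\ \tau_y>n\big)-\frac{V(x,y)}{\sigma\sqrt n}\,L\Big(\frac{y^+}{\sigma\sqrt n},t\Big)\right|\\
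\le C\Big(\ee_n+\frac{w(x)}{\sqrt n}\Big)\frac{y^++w(x)}{y^++\sqrt n}.
\end{multline}
The constants here and in Theorem \ref{th:V} depend only on $\sigma$, $\sup|r|$, $\EE\xi^2$ and on upper bounds for $\omega(l)$ and $\beta_n$ that tend to zero.
\end{theorem}

The choice $t=0$ gives $\PP_x(\tau_y>n)$. Since $|L(u,t)-L(0,t)|\le Cu$ and $\ee_n\ge n^{-1/2}$, we obtain the following form of \eqref{eq:GLL}.

\begin{corollary}\label{cor}
If $V(x,y)>0$, there is a constant $C_{x,y}$ such that, for all $n\ge1$,
\[
\left|\frac{\sigma\sqrt{2\pi n}}{2V(x,y)}\PP_x(\tau_y>n)-1\right|
+\sup_{t\ge0}\left|\PP_x\big(y+S_n>t\sigma\sqrt n\,\big|\,\tau_y>n\big)-e^{-t^2/2}\right|\le C_{x,y}\,\ee_n .
\]
\end{corollary}

Any Berry--Esseen bound that is uniform on $\KK$ can be inserted in Theorem \ref{th:main}. The next result supplies one. Put $M_i=S_{\theta_i}+r(X_{\theta_i})-r(X_0)$.

\begin{theorem}\label{th:BE}
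Assume \ref{H1} and \ref{H2}. Suppose that, for some $\sigma>0$ and some bounded measurable function $\chi$ on $\KK$,
\begin{equation}\label{eq:chi}
\EE_x\big(M_1^2-\sigma^2\theta+\chi(X_\theta)\big)=\chi(x),\qquad x\in\KK.
\end{equation}
\begin{enumerate}
\item Then \ref{H3} holds and $\ee_n\le Cn^{-1/2}\int_0^{\sqrt n}\omega(l)\,dl$. In particular $\ee_n\le Cn^{-\delta/2}$ if $\EE\xi^{2+\delta}<\infty$ with $0<\delta<1$.
\item Suppose also that $\EE(\xi^3\log\xi)<\infty$ and that, for some $\kappa_3\in\RR$ and some bounded measurable function $\psi$ on $\KK$,
\begin{equation}\label{eq:psi}
\EE_x\big(M_1^3+3M_1(\chi(X_\theta)-\sigma^2\theta)-\kappa_3\theta+\psi(X_\theta)\big)=\psi(x),\qquad x\in\KK.
\end{equation}
Then $\ee_n\le Cn^{-1/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $y\to\infty$ in \eqref{eq:main} with $t\sigma\sqrt n-y$ fixed. The left side tends to the error in the ordinary central limit theorem. So \ref{H3} is necessary, and no bound of the form \eqref{eq:main} can have a rate of smaller order than $\beta_n$.
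\end{remark}

The exponents cannot be improved for a fixed starting point either.

\begin{example}\label{ex:opt}
For the simple random walk the conditional law lives on a lattice, so its distance to the Rayleigh law is at least $cn^{-1/2}$.

Now take independent symmetric increments with $\PP(|S_1|>u)=u^{-q}$ for $u\ge1$, where $2<q<3$. Fix $y>0$, let $n$ be large and put $b=\sqrt n\log n$. The probability that some increment up to time $\tau_y\wedge n$ exceeds $2b$ is at most $Cb^{-q}\sum_{k<n}\PP(\tau_y>k)=o(n^{-1/2})$. Decompose according to the first such increment. Afterwards the walk stays above $b$ until time $n$ with probability at least $1/2$. Hence
\[
\PP(y+S_n>b,\ \tau_y>n)\ge cb^{-q}\sum_{k<n}\big(\PP(\tau_y>k)-o(n^{-1/2})\big)\ge c\sqrt n\,b^{-q}.
\]
The distance to the Rayleigh law is therefore at least $cn^{-(q-2)/2}(\log n)^{-q}$.
\end{example}

\section{Applications}\label{sec:appl}

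\subsection{Markov chains with a spectral gap}
Let $S_n=\sum_{k=1}^nf(X_k)$ and let $\bP$ be the transition operator. Let $\cB$ be a Banach space of complex measurable functions on $\XX$ which contains the constants. We use only the following consequences of Hypotheses M1--M5 of \cite{GLL}.
\begin{itemize}
\item[(S1)] The operator $\bP$ is bounded on $\cB$, and $\|\bP^ng-\boldsymbol\nu(g)\|_\cB\le C\kappa^n\|g\|_\cB$ for some $\kappa\in(0,1)$ and some continuous linear form $\boldsymbol\nu$.
\item[(S2)] The operators $g\mapsto\bP(e^{itf}g)$, $|t|\le t_0$, are uniformly bounded on $\cB$ for some $t_0>0$.
\item[(S3)] There are $\alpha>2$, $\gamma>0$ and a non-negative $N\in\cB$ such that, for $n\ge1$ and $g\in\cB$,
\[
|f|^{1+\gamma}\le C(1+N),\qquad|g|\le C\|g\|_\cB(1+N),\qquad\bP^nN^\alpha\le C(1+N)^\alpha .
\]
\item[(S4)] For every $x$, $\EE_xf(X_n)\to0$ and $n^{-1}\Var_x(S_n)\to\sigma^2>0$.
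\end{itemize}

\begin{proposition}\label{pr:gap}
Assume \textup{(S1)--(S4)} and put $q=\alpha(1+\gamma)$. Then \ref{H1}--\ref{H3} hold with $w\le C(1+N)^{1/(1+\gamma)}$, and $\ee_n\le Cn^{-\delta/2}$ for every $\delta\in(0,1]$ with $\delta<q-2$.
\end{proposition}

Independent increments with a moment of order $\alpha(1+\gamma)$ satisfy M1--M5: take $f(x)=x$, $N=|f|^{1+\gamma}$ and the norm $\sup|g|/(1+N)$. By Example \ref{ex:opt}, no exponent $\delta>\min(1,q-2)$ is possible. We do not decide the endpoint $\delta=q-2\le1$.

\subsection{Affine random walks}
Let $X_n=A_nX_{n-1}+b_n$ in $\RR^d$, where the pairs $(A_n,b_n)$ are i.i.d., and let $f$ be a linear form. In \cite{GLL,GLLa} more than two moments are required.

\begin{proposition}\label{pr:aff}
Let $p\ge2$. Assume that $\|A_1\|$ and $|b_1|$ are in $L^p$, that $\EE b_1=0$, and that $\EE\|A_m\cdots A_1\|^p<1$ for some $m$. Then $\sigma^2=\lim n^{-1}\Var_x(S_n)$ exists. If it is positive, \ref{H1}--\ref{H3} hold with $w(x)\le C(1+|x|)$. Moreover $\ee_n$ is $O(n^{1-p/2})$ if $2<p<3$, $O(n^{-1/2}\log n)$ if $p=3$, and $O(n^{-1/2})$ if $p>3$.
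\end{proposition}

\subsection{Products of random matrices}
Let $g_1,g_2,\dots$ be i.i.d.\ in $\mathrm{GL}_d(\RR)$, $d\ge2$, with a strongly irreducible and proximal law and top Lyapunov exponent zero. For a unit vector $v$, let $X_n$ be the line through $g_n\cdots g_1v$ and let $S_n=\log|g_n\cdots g_1v|$. Take for $\KK$ the whole projective space, and $\xi=1+\log\max(\|g_1\|,\|g_1^{-1}\|)$.

If $\EE\xi^2<\infty$, Benoist and Quint \cite{BQ} prove that \ref{H2} has a continuous solution and that the central limit theorem holds uniformly in $v$, with $\sigma>0$. So Theorem \ref{th:main} holds with two moments, whereas \cite{GLP} assumes an exponential moment. If $\EE\xi^4<\infty$, then $\beta_n=O(n^{-1/2})$ by \cite{CDMP}, and hence $\ee_n=O(n^{-1/2})$. Berry--Esseen bounds under $2+\delta$ moments are the subject of the recent paper \cite{CSXZ}.

\subsection{Countable chains}
Let the chain be irreducible and positive recurrent on a countable set, and let $\KK=\{x_0\}$. Assume that $\EE_{x_0}\max_{k\le\theta}S_k^2<\infty$ and $\EE_{x_0}S_\theta=0<\EE_{x_0}S_\theta^2$. An excursion from $x_0$ visits any given state with positive probability, so $w$ is finite. Then \ref{H1}, \ref{H2} and \eqref{eq:chi} hold with $\xi$ distributed as $\eta$ and $r=\chi=0$. If $\EE\xi^3<\infty$, \eqref{eq:psi} holds with $\psi=0$. No rate of mixing is needed for \eqref{eq:GLL}.

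\subsection{Independent increments}
The previous case gives the rate $n^{-\delta/2}$ under $2+\delta$ moments, $0<\delta<1$, which improves on \cite{GX}. With three moments the constant can be made absolute.

\begin{theorem}\label{th:iid}
Let the increments be i.i.d.\ and centred, with variance $\sigma^2>0$ and Lyapunov ratio $\varrho=\EE|S_1|^3/\sigma^3<\infty$. For $y\ge0$ put $V(y)=\EE|S_{\tau_y}|$ and $u=y/(\sigma\sqrt n)$. There is an absolute constant $C$ such that, for all $n\ge1$ and $y,t\ge0$,
\[
\left|\PP\big(y+S_n>t\sigma\sqrt n,\ \tau_y>n\big)-\frac{V(y)}{\sigma\sqrt n}L(u,t)\right|\le C\,\frac{\varrho}{\sqrt n}\,\frac{V(y)}{y+\sigma\sqrt n}.
\]
The same is true with the main term $\Phi(t+u)-\Phi(t-u)+\frac{V(y)-y}{\sigma\sqrt n}L(0,t)$.
\end{theorem}

The second form is \cite[Theorem 1]{DTW2} with $\varrho$ in place of $\varrho^3$.

\section{Martingale approximation}\label{sec:mart}

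In Sections \ref{sec:mart}--\ref{sec:rel} we assume \ref{H1}--\ref{H3}. We rescale so that $\sigma=1$, which changes $\omega$ and $w$ by bounded factors. We also add a constant to $r$ so that $r\ge1$. The function $\omega$ decreases to zero, while $l\omega(l)$ is non-decreasing and is at least $1$ for $l\ge1$. We shall often use the resulting bounds
\begin{equation}\label{eq:omega}
u\omega(u)\le(u+l)\omega(l),\qquad\PP(\xi>cl)\le Cl^{-2}\omega(l),\qquad
1\le\sqrt k\,\ee_k\le\sqrt n\,\ee_n\quad(k\le n).
\end{equation}

Unless otherwise stated, $x\in\KK$ and $y>0$. We write $\PP=\PP_x$, $\tau=\tau_y$, $v=1+y$, $Y_k=y+S_k$ and
\[
\cG_i=\cF_{\theta_i},\qquad x_i=X_{\theta_i},\qquad y_i=Y_{\theta_i},\qquad\zeta_i=y_i+r(x_i)=\zeta_0+M_i .
\]
Excursion $i$ runs from $\theta_i$ to $\theta_{i+1}$, and $\eta_i$ is its size. Thus $\theta_{i+1}-\theta_i\le\eta_i^2$ and $|\zeta_{i+1}-\zeta_i|\le C\eta_i$. By \ref{H2}, $(\zeta_i)$ is a $(\cG_i)$-martingale. By \ref{H1},
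\begin{equation}\label{eq:dom}
\EE(F(\eta_i)\mid\cG_i)\le\EE F(\xi)\qquad\text{for every non-decreasing }F\ge0 .
\end{equation}
Let $\iota=\inf\{i:\theta_i\ge\tau\}$, and let $\eta_*=\eta_{\iota-1}$ be the size of the excursion in which the walk is killed. For $i<\iota$ we have $y_i>0$ and $\zeta_i\ge1+y_i$. The killing excursion reaches $(-\infty,0]$, so
\begin{equation}\label{eq:kill}
y_{\iota-1}\le\eta_*,\qquad|Y_k|\le2\eta_*\quad(\theta_{\iota-1}\le k\le\theta_\iota),\qquad|\zeta_\iota|\le C\eta_* .
\end{equation}

\begin{lemma}\label{le:max}
There are $C_0$, $m$ and $c>0$ such that, for all $x\in\KK$ and $t\ge1$,
\[
\EE_x\max_{k\le t}S_k^2\le C_0^2t/2,\qquad\PP_x(M_m\ge1)\ge c .
\]
The first bound does not use \ref{H3}.
\end{lemma}

\begin{proof}
A time $k\le t$ belongs to an excursion $i\le t$, and then $|S_k-M_i|\le\eta_i+C$. The first bound follows from Doob's inequality and \eqref{eq:dom}.

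For large $m$, \ref{H3} gives $\PP_x(S_m>\sqrt m)\ge1/10$, and \eqref{eq:omega} gives $\PP_x(\max_{i\le m}\eta_i+C>\sqrt m/2)\le1/20$. Thus $\PP_x(\max_{i\le m}M_i\ge\sqrt m/2)\ge1/20$, and Doob's inequality yields $\EE_xM_m^+\ge\sqrt m/40\ge2$. As $\EE_xM_m^2\le Cm$, the Cauchy--Schwarz inequality gives the second bound.
\end{proof}

The next lemma bounds the probability of visiting a parabolic box by a probability at the single time $n$. It does not use \ref{H3} either.

\begin{lemma}\label{le:box}
Let $\rho\ge1$, $a\in\RR$ and $y'=y+C_0\rho$. Then
\begin{align}
\PP\big(\exists i:\ n-\rho^2\le\theta_i<n,\ |S_{\theta_i}-a|\le\rho\big)&\le C(\rho/\sqrt n+\beta_n),\label{eq:box1}\\
\PP\big(\exists i<\iota:\ n-\rho^2\le\theta_i<n,\ y_i\le\rho\big)&\le2\,\PP\big(y'+S_n\le C\rho,\ \tau_{y'}>n\big).\label{eq:box2}
\end{align}
\end{lemma}

\begin{proof}
Stop at the first such $i$. By Lemma \ref{le:max}, with conditional probability at least $1/2$ we have $|S_k-S_{\theta_i}|<C_0\rho$ for $\theta_i\le k\le n$. In the first case this implies $|S_n-a|\le(C_0+1)\rho$, an event of probability at most $C\rho/\sqrt n+2\beta_n$. In the second case it implies the event on the right of \eqref{eq:box2}.
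\end{proof}

We finish with the Brownian quantities. For $a\ge0$ let $g_a=\one_{(a,\infty)}-\one_{(-\infty,-a)}$ and
\[
U_a(t,z)=\EE g_a(z+B_t),\qquad\ell_t(y)=\frac{U_a(t,y)}y=\frac1{\sqrt t}L\Big(\frac y{\sqrt t},\frac a{\sqrt t}\Big),
\]
with $\ell_t(0)=\partial_zU_a(t,0)$. The function $U_a$ is odd in $z$, solves $\partial_tU=\frac12\partial_z^2U$, and satisfies $|\partial_t^j\partial_z^kU_a|\le C_{j,k}t^{-j-k/2}$ uniformly in $a$. Hence $\ell_t(y)$, $\sqrt t\,|\partial_y\ell_t(y)|$ and $t|\partial_t\ell_t(y)|$ are all at most $C/(y+\sqrt t)$. It follows that, for $n/2\le t\le n$ and $y,y'\ge0$,
\begin{equation}\label{eq:ell}
|\ell_t(y')-\ell_n(y)|\le C\,\frac{|y'-y|+\sqrt{n-t}}{\sqrt n\,(y+\sqrt n)} .
\end{equation}
Indeed, if $|y'-y|\le(y+\sqrt n)/2$ we use the derivatives, and otherwise we use $\ell\le C/\sqrt n$. Finally, for $b\ge0$,
\begin{equation}\label{eq:bm}
U_0(n,y)-U_b(n,y)=\frac1{\sqrt{2\pi n}}\int_0^b\big(e^{-(y-z)^2/2n}-e^{-(y+z)^2/2n}\big)\,dz\le\frac{Cb^2}n .
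\end{equation}

\section{Integrability of the killed martingale}\label{sec:int}

Set $G(l)=\sum_{i\ge0}\PP(i<\iota,\ y_i\le l)$.

\begin{lemma}\label{le:green}
For $x\in\KK$, $y>0$ and $l\ge1$,
\begin{gather}
G(l)\le Cl\min(l,v),\label{eq:G}\\
\PP(\tau>l^2)+\PP(\exists i<\iota:\ y_i\ge l)\le Cv/l,\label{eq:tail}\\
\EE\eta_*\le Cv\,\omega(v).\label{eq:over}
\end{gather}
Moreover $\EE(\zeta_\mu;\mu<\iota)\le Cv$ for every bounded $(\cG_i)$-stopping time $\mu$.
\end{lemma}

\begin{proof}
Let $G_J$ be the sum defining $G$ restricted to $i<J$, and let $O_J=\EE(\eta_*;\iota\le J)$, which is finite. Put $\phi(z)=l(1-e^{-z/l})$ for $z\ge0$ and $\phi(z)=z$ for $z<0$. This function is concave and $1$-Lipschitz, so
\[
\delta_i:=\phi(\zeta_i)-\EE(\phi(\zeta_{i+1})\mid\cG_i)\ge0 .
\]
For $0\le z\le Cl$, the quantity $\phi(z)+D\phi'(z)-\phi(z+D)$ is non-negative for all $D$ and is at least $c/l$ for $D\ge1$. By Lemma \ref{le:max}, on $\{i<\iota,\ y_i\le l\}$ we get
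\[
\EE(\delta_i+\dots+\delta_{i+m-1}\mid\cG_i)\ge c/l .
\]
Sum over $i<J$. Each $\delta_j$ occurs at most $m$ times, and only for $j<(\iota\wedge J)+m$. By optional stopping and \eqref{eq:kill},
\[
\frac clG_J(l)\le m\big(\phi(\zeta_0)-\EE\phi(\zeta_{(\iota\wedge J)+m})\big)\le C(v+O_J).
\]
On the other hand, killing in excursion $i$ requires $\eta_i\ge y_i$. So \eqref{eq:dom} gives, for any $K\ge0$,
\begin{equation}\label{eq:O}
O_J\le K+\EE\big(\xi\,G_J(\xi);\xi>K\big)\le K+C\,\omega(K)(v+O_J),
\end{equation}
where $\omega(0)=\EE\xi^2$. A large $K$ yields $O_J\le Cv$, and hence $G(l)\le Clv$. The Markov property at the first $i<\iota$ with $y_i\le l$ then gives $G(l)\le Cl^2$. This proves \eqref{eq:G}.

For bounded $\mu$ we have $\EE(\zeta_\mu;\mu<\iota)=\zeta_0-\EE(\zeta_\iota;\iota\le\mu)\le Cv$. Apply this to $\lambda\wedge J$, where $\lambda=\inf\{i:y_i\ge l\}$, to get $\PP(\lambda<\iota)\le Cv/l$. Also $\EE\theta_{\lambda\wedge\iota}\le G(l)\,\EE\xi^2\le Clv$, and $\{\tau>l^2\}\subseteq\{\lambda<\iota\}\cup\{\theta_{\lambda\wedge\iota}>l^2\}$. This gives \eqref{eq:tail}. In particular $\iota<\infty$ a.s. Finally, \eqref{eq:G} and the first inequality in \eqref{eq:O} with $K=0$ give $\EE\eta_*\le C\,\EE(\xi^2\min(\xi,v))=Cv\,\omega(v)$.
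\end{proof}

\section{Existence and positivity of the harmonic function}\label{sec:harm}

\begin{proof}[Proof of Theorem \ref{th:V}]
First let $x\in\KK$ and $y>0$, and define $V(x,y)=\zeta_0-\EE\zeta_\iota$. By \eqref{eq:kill} and \eqref{eq:over},
\begin{equation}\label{eq:Vy}
|V(x,y)-y|\le Cv\,\omega(v).
\end{equation}
Let $\nu=\min\{i:\theta_i\ge n\}\le n$. Then $\EE(\zeta_\nu;\nu<\iota)=\zeta_0-\EE(\zeta_\iota;\iota\le\nu)$ tends to $V(x,y)$. By \eqref{eq:kill},
\[
\big|Y_n\one_{\{\tau>n\}}-\zeta_\nu\one_{\{\nu<\iota\}}\big|\le C\eta_{\nu-1}\one_{\{\nu\le\iota\}} .
\]
Decompose according to the value $k$ of $\theta_{\nu-1}$ and use \eqref{eq:tail}. This gives
\[
\EE(\eta_{\nu-1};\nu\le\iota)\le\sum_{k<n}\frac{Cv}{\sqrt{k+1}}\,\EE(\xi;\xi^2\ge n-k)
\le\frac{Cv}{\sqrt n}\,\EE\big(\xi\min(\xi^2,n)\big)\le Cv\,\omega(\sqrt n).
\]
Hence $V_n(x,y):=\EE_x(Y_n;\tau>n)$ is at most $Cv$ and tends to $V(x,y)$.

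Now let $x\in\XX$ and $y\in\RR$ be arbitrary. By what precedes, $\EE_x(Y_n\one_{\{\tau>n\}}\mid\cF_\theta)$ is at most $C(y^++\eta)$ and converges to $V(x_1,y_1)\one_{\{\tau>\theta\}}$. So $V_n(x,y)$ converges to
\begin{equation}\label{eq:Vblock}
V(x,y)=\EE_x\big(V(x_1,y_1);\tau>\theta\big)\le C(y^++w(x)).
\end{equation}
Since $\cF_1\subseteq\cF_\theta$, the variables $V_{n-1}(X_1,Y_1)\one_{\{\tau>1\}}$ are dominated by $C\,\EE_x(y^++\eta\mid\cF_1)$. Their mean is $V_n(x,y)$, and harmonicity follows in the limit. Monotonicity in $y$ is inherited from $V_n$. The limit of $V(x,y)/y$ follows from \eqref{eq:Vy} and \eqref{eq:Vblock} by dominated convergence.

By \eqref{eq:Vy} there is $y_0$ such that $V\ge1$ on $\KK\times[y_0,\infty)$. If the probability in claim 3 is positive for some $k$, harmonicity gives $V(x,y)>0$. Otherwise, iterating \eqref{eq:Vblock}, we get $V(x,y)\le C(1+y_0)\PP_x(i<\iota)$ for all $i\ge1$, so $V(x,y)=0$.
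\end{proof}

\section{Absolute error for the killed walk}\label{sec:abs}

Write $p_n(x,y,a)=\PP_x(y+S_n>a,\ \tau_y>n)$ and
\[
\Delta_n=\sup\big\{|p_n(x,y,a)-U_a(n,y)|:\ x\in\KK,\ y>0,\ a\ge0\big\}\le1 .
\]

\begin{proposition}\label{pr:abs}
For all $n\ge1$, $\Delta_n\le C\ee_n$.
\end{proposition}

\begin{proof}
Let $K\ge1$ be a large constant, to be fixed at the end. Put $\rho_0=K\sqrt n\,\ee_n\ge1$ and $h=K\rho_0$. We may assume that $\rho_0\le\sqrt n$, since otherwise $\Delta_n\le K\ee_n$.

\emph{Smoothing and reflection.} Let $\bar g$ and $\bar U$ be the averages of $g_b$ and $U_b$ over $b\in[a,a+h]$. The function $\bar g$ is odd and non-decreasing, with $|\bar g(z)|\le\min(1,|z|/h)$. Moreover
\[
\EE(\bar g(Y_n);\tau>n)\le p_n(x,y,a)\le\EE(\bar g(Y_n+h);\tau_{y+h}>n),
\]
and both $\bar U(n,y)$ and $\bar U(n,y+h)$ are within $Ch/\sqrt n$ of $U_a(n,y)$. For $x'\in\KK$ and integers $t\ge1$, integration by parts gives
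\begin{equation}\label{eq:free}
|\EE_{x'}\bar g(z+S_t)-\bar U(t,z)|\le2\beta_t,\qquad\text{while}\quad|\bar U(t,z)|\le|z|/\sqrt t .
\end{equation}
Put $Z=\EE(\bar g(Y_n)\mid\cG_\iota)$. Since $\{\tau\le n\}\in\cG_\iota$, we conclude that
\begin{equation}\label{eq:red}
\Delta_n\le\frac{Ch}{\sqrt n}+2\beta_n+\sup_{x,y,a}\EE(|Z|;\tau\le n).
\end{equation}

\emph{Bound of $Z$.} On $\{\tau\le n\}$ put $t=n-\theta_{\iota-1}\ge1$ and $d=\max(\sqrt t,y_{\iota-1})$. We claim that
\begin{equation}\label{eq:Z}
|Z|\le C\,\frac{\eta_*+d}h\qquad\text{and}\qquad|Z|\le C\,\frac{\eta_*+\sqrt n\,\ee_n}d .
\end{equation}
The first bound holds because $\EE(|Y_n|\mid\cG_\iota)\le2\eta_*+C\sqrt t$, by \eqref{eq:kill} and Lemma \ref{le:max}. The second is trivial if $\eta_*\ge d/2$. Otherwise \eqref{eq:kill} forces $d=\sqrt t$, so $t'=n-\theta_\iota\ge3t/4$. Then \eqref{eq:free} gives $|Z|\le2\beta_{t'}+2\eta_*/\sqrt{t'}$, and $\beta_{t'}\le\sqrt{n/t'}\,\ee_n$.

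\emph{Summation over boxes.} For $1\le\rho\le2\sqrt n$ let $A_\rho$ be the event on the left of \eqref{eq:box2}. It contains $\{\tau\le n,\ d\le\rho\}$. By \eqref{eq:box2}, \eqref{eq:bm} and the definition of $\Delta_n$,
\[
\PP(A_\rho)\le C(\rho^2/n+\Delta_n).
\]
Apply \eqref{eq:over} at the first index realizing $A_\rho$. This gives
\[
\EE(\eta_*;A_\rho)\le C\rho\,\omega(\rho)\PP(A_\rho)\le C\sqrt n\,\ee_n\PP(A_\rho).
\]
On $\{d\le\rho_0\}$ we use the first bound in \eqref{eq:Z}. On $\{\rho/2<d\le\rho\}$, with $\rho=2^j\rho_0\le2\sqrt n$ and $j\ge1$, we use the second. If $d>\sqrt n$, then $\eta_*\ge y_{\iota-1}>\sqrt n$ and $\iota\le n$, which has probability at most $n\PP(\xi>\sqrt n)\le\ee_n$. Altogether,
\[
\EE(|Z|;\tau\le n)\le\frac CK\Big(\frac{\rho_0^2}n+\Delta_n\Big)+C\sum_\rho\frac{\sqrt n\,\ee_n}\rho\Big(\frac{\rho^2}n+\Delta_n\Big)+\ee_n
\le C\ee_n+\frac CK\Delta_n,
\]
with $C$ independent of $K$. By \eqref{eq:red}, $\Delta_n\le CK^2\ee_n+C\Delta_n/K$. It remains to take $K=2C$.
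\end{proof}

\section{Asymptotics for the conditioned Markov walk}\label{sec:rel}

\subsection{Starting states in \texorpdfstring{$\KK$}{K}}

\begin{proposition}\label{pr:rel}
For $x\in\KK$, $y>0$, $a\ge0$ and $n\ge1$,
\[
|p_n(x,y,a)-V(x,y)\ell_n(y)|\le C\ee_n\,\frac{1+y}{y+\sqrt n}.
\]
\end{proposition}

\begin{proof}
If $y>\sqrt n$, then $|V(x,y)/y-1|\le C\ee_n$ by \eqref{eq:Vy}, and Proposition \ref{pr:abs} applies. The case $n=1$ is trivial. So let $y\le\sqrt n$ and $n\ge2$.

Fix a smooth non-decreasing function $T\ge1/8$ which is constant on $(-\infty,0]$ and equals the identity on $[1/4,\infty)$. For $s\ge0$ put
\[
u(s,z)=U_a\big(nT(1-s/n),z\big),\qquad R(s,z)=u(s,z)-\ell_n(0)z .
\]
For $s\le3n/4$ we have $u(s,z)=U_a(n-s,z)$ and $\partial_sR+\frac12\partial_z^2R=0$. Everywhere, $|\partial_s^j\partial_z^ku|\le C_{j,k}n^{-j-k/2}$. Since $R$ is odd in $z$ and $\partial_zR(0,0)=0$, it follows that
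\begin{gather}
|R(s,z)|\le C\frac{|z|}{\sqrt n}\min\Big(1,\frac{s+z^2}n\Big),\label{eq:R1}\\
|\partial_s^j\partial_z^kR(s,z)|\le C_{j,k}\,\rho^{3-2j-k}n^{-3/2}\qquad(s\le2\rho^2,\ |z|\le2\rho,\ \rho\le\sqrt n).\label{eq:R2}
\end{gather}
Let $\rho_j=2^{-j}\sqrt{n/2}$ for $0\le j\le J$, where $\rho_J\in[1,2)$. Define the bounded stopping times
\[
\mu_j=\iota\wedge\min\{i:\ \theta_i\ge\rho_j^2\text{ or }y_i\ge\rho_j\},\qquad\mu_{J+1}=0,
\]
and put $I_j=\EE\big(R(\theta_{\mu_j},y_{\mu_j});\mu_j<\iota\big)$. By Lemma \ref{le:green}, for $j\le J$,
\begin{equation}\label{eq:mu}
\PP(\mu_j<\iota)\le Cv/\rho_j,\qquad\EE\mu_j\le G(\rho_j)\le Cv\rho_j .
\end{equation}

\emph{Step 1: the largest box.} Write $\mu=\mu_0$. If $\theta_\mu>3n/4$, some excursion $i<\mu$ has $\eta_i>\sqrt n/2$. This has probability at most $\EE\mu\cdot\PP(\xi>\sqrt n/2)\le Cv\ee_n/\sqrt n$. On $\{\theta_\mu\le3n/4\}$, either $\mu=\iota$ and the walk is killed before time $n$, or $\mu<\iota$ and we apply the Markov property and Proposition \ref{pr:abs}. With \eqref{eq:mu} this gives
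\[
p_n(x,y,a)=\EE\big(u(\theta_\mu,y_\mu);\mu<\iota\big)+O(v\ee_n/\sqrt n).
\]
By \eqref{eq:Vblock} and optional stopping, $V(x,y)=\EE(V(x_\mu,y_\mu);\mu<\iota)$. So \eqref{eq:Vy}, \eqref{eq:omega} and Lemma \ref{le:green} yield
\[
|V(x,y)-\EE(y_\mu;\mu<\iota)|\le C\omega(\sqrt n)\,\EE(\zeta_\mu+\sqrt n;\mu<\iota)\le Cv\ee_n .
\]
Therefore
\begin{equation}\label{eq:top}
p_n(x,y,a)=\ell_n(0)V(x,y)+I_0+O(v\ee_n/\sqrt n).
\end{equation}

\emph{Step 2: an approximate Dynkin formula.} Fix $j\le J$ and write $\rho=\rho_j$ and $\Lambda=\rho^3n^{-3/2}$. Let $\Psi$ be smooth, equal to $1$ on $[-3/2,3/2]$ and to $0$ outside $[-2,2]$. Put
\[
\Gamma(s,z)=R(s,z)\Psi(s/\rho^2)\Psi(z/\rho),\qquad g=\partial_s\Gamma+\tfrac12\partial_z^2\Gamma .
\]
On the box $Q=\{s\le\frac32\rho^2,\ |z|\le\frac32\rho\}$ we have $\Gamma=R$ and $g=0$. By \eqref{eq:R2}, $|\Gamma|\le C\Lambda$, and both the supremum and the total variation of $g(s,\cdot)$ are at most $C\Lambda\rho^{-2}$. It\^o's formula gives
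\[
\Gamma(k,z)=-\int_0^\infty\EE g(k+s,z+B_s)\,ds .
\]
The integrand vanishes for $s\ge2\rho^2$ and its derivative is at most $C\Lambda\rho^{-4}$. Replacing the integral by the sum over integers $s$ thus costs $C\Lambda\rho^{-2}$. Replacing $B_s$ by $S_s$ then costs $C\Lambda\rho^{-2}\sum_{1\le s\le2\rho^2}\beta_s$. Since $2\rho^2\le n$, we have $\beta_s\le\sqrt{n/s}\,\ee_n$ in this sum. Hence, uniformly in $x'\in\KK$, $z\in\RR$ and integers $k\ge0$,
\begin{equation}\label{eq:dyn}
\Gamma(k,z)=-\sum_{s\ge0}\EE_{x'}g(k+s,z+S_s)+O(\ee_n\rho^2/n).
\end{equation}

\emph{Step 3: from one box to the next.} The event $E=\{\mu_{j+1}<\mu_j\}$ belongs to $\cG_{\mu_{j+1}}$, and $\PP(E)\le Cv/\rho$ by \eqref{eq:mu} (trivially if $j=J$). Write $R_0,\Gamma_0$ for the values of $R,\Gamma$ at $(\theta_{\mu_{j+1}},y_{\mu_{j+1}})$, and $R_1,\Gamma_1$ for their values at $(\theta_{\mu_j},y_{\mu_j})$. Then
\[
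I_j-I_{j+1}=\EE(R_1-R_0;E)-\EE(R_1;E,\ \mu_j=\iota).
\]
Using \eqref{eq:dyn} at both stopping times, we get
\[
|\EE(\Gamma_1-\Gamma_0;E)|\le\frac{Cv\ee_n\rho}n+\EE\sum_{k<\theta_{\mu_j}}|g(k,Y_k)| .
\]
Call excursion $i$ large if $\eta_i>\rho/2$, and set
\[
F(z)=\frac z{\sqrt n}\min\Big(1,\frac{z^2}n\Big),\qquad\Xi=\sum_{i<\mu_j}F(\eta_i)\one_{\{\eta_i>\rho/2\}} .
\]
An excursion $i<\mu_j$ starts with $\theta_i<\rho^2$ and $0<y_i<\rho$, so it stays in $Q$ unless it is large. The sum $\sum_k|g(k,Y_k)|$ is always at most $C\Lambda\le CF(\rho/2)$. Hence its part over $k<\theta_{\mu_j}$ is at most $C\Xi$.

On $E$ we have $R_0=\Gamma_0$. If excursion $\mu_j-1$ is large, then $|R_1|+|\Gamma_1|\le C\Xi$ by \eqref{eq:R1}. If it is not, then $R_1=\Gamma_1$, and if moreover $\mu_j=\iota$, then $|R_1|\le C\eta_*\rho^2n^{-3/2}$ by \eqref{eq:R1} and \eqref{eq:kill}. Applying \eqref{eq:over} at the index $\mu_{j+1}$ gives $\EE(\eta_*;E)\le C\rho\,\omega(\rho)\PP(E)\le Cv\ee_n\sqrt n/\rho$. We collect these bounds and estimate $\EE\Xi$ by \eqref{eq:dom} and \eqref{eq:mu}:
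\[
|I_j-I_{j+1}|\le\frac{Cv\ee_n\rho_j}n+Cv\rho_j\,\EE\big(F(\xi);\xi>\rho_j/2\big).
\]

\emph{Step 4: conclusion.} The $\rho_j$ are geometric and $\EE(\xi F(\xi))\le\omega(\sqrt n)/\sqrt n$. Summing over $j$ therefore gives $I_0=R(0,y)+O(v\ee_n/\sqrt n)$. As $R(0,y)=y(\ell_n(y)-\ell_n(0))$, formula \eqref{eq:top} becomes
\[
p_n(x,y,a)=V(x,y)\ell_n(y)+\big(\ell_n(0)-\ell_n(y)\big)\big(V(x,y)-y\big)+O(v\ee_n/\sqrt n).
\]
In the middle term the first factor is $O(y/n)$ by \eqref{eq:ell}, and the second is $O(\sqrt n\,\ee_n)$ by \eqref{eq:Vy}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $x\in\XX$, $y\in\RR$ and $a=t\sqrt n$. We claim that
\begin{equation}\label{eq:first}
\Big|\PP_x(Y_n>a,\ \tau>n\mid\cF_\theta)-V(x_1,y_1)\one_{\{\tau>\theta\}}\ell_n(y^+)\Big|\le C\Big(\ee_n+\frac\eta{\sqrt n}\Big)\frac{y^++\eta}{y^++\sqrt n}.
\end{equation}
On $\{\tau>\theta\}$ we have $|y_1-y^+|\le\eta$ and $V(x_1,y_1)\le C(y^++\eta)$. If $\theta>n/2$, then $\eta>\sqrt{n/2}$ and the right side dominates each term on the left. If $\tau\le\theta\le n/2$, both terms vanish. In the remaining case we apply Proposition \ref{pr:rel} at time $n-\theta$, then \eqref{eq:ell}, and use
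\begin{equation}\label{eq:ratio}
\frac1{y_1+\sqrt n}\le\frac{1+|y_1-y^+|/\sqrt n}{y^++\sqrt n}
\end{equation}
together with $\ee_n\le C$. This proves \eqref{eq:first}. Taking expectations and using \eqref{eq:Vblock} gives \eqref{eq:main}.

The speed of convergence of $\beta_n$ and $\omega$ entered the constants only through the choice of $m$ in Lemma \ref{le:max} and of $K$ in \eqref{eq:O}. This justifies the last assertion of the theorem. \qed

\section{Appendix}

\subsection{Proof of Theorem \ref{th:BE}}
We keep the notation of Section \ref{sec:mart}, with $\sigma=1$, $x\in\KK$ and $y=0$. Let $k=2$ for claim 1 and $k=3$ for claim 2, and put
\[
\Omega(l)=l^2\,\EE\min\big((\xi/l)^k,(\xi/l)^{k+1}\big).
\]
This function is non-increasing, and it equals $\omega$ when $k=2$. Let $h=K\sqrt n\,\omega(\sqrt n)$, with $K\ge1$ large. We may assume that $h\le\sqrt n$. In both cases
\begin{equation}\label{eq:Om}
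l\,\Omega(l)\le C\sqrt n\,\omega(\sqrt n)=Ch/K\qquad(l\le\sqrt n).
\end{equation}

\emph{Test function.} Fix $a\in\RR$. With $T$ as in Section \ref{sec:rel}, define for $t,z\in\RR$
\[
b(t)^2=4h^2\,T\Big(\frac{t+h^2}{4h^2}\Big),\qquad u(t,z)=\Phi\Big(\frac{z-a}{b(t)}\Big),\qquad d(t,z)=h+\sqrt{t^+}+|z-a| .
\]
Thus $b^2=t+h^2$ for $t\ge0$, and $h^2/2\le b^2\le h^2$ for $t\le0$. For $(i,j)\ne(0,0)$,
\begin{equation}\label{eq:der}
|\partial_t^i\partial_z^ju|\le C_{i,j}\,b^{-2i-j}e^{-|z-a|/b}\le C'_{i,j}\,d^{-2i-j}.
\end{equation}
The function $\tilde u=\frac{\kappa_3}6b^2u_{zzz}$ and its derivatives obey the same bounds with one more factor $b^{-1}$, respectively $d^{-1}$. For $t>0$ we have $u_t=\frac12u_{zz}$ and $\tilde u_t=\frac12\tilde u_{zz}+\frac{\kappa_3}6u_{zzz}$. Put
\[
F=u+\tfrac12\chi u_{zz}\quad(k=2),\qquad F=u+\tilde u+\tfrac12\chi\,(u+\tilde u)_{zz}+\tfrac16\psi u_{zzz}\quad(k=3).
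\]
Let $t_i=n-\theta_i$ and $\nu=\min\{i:t_i\le0\}$. Let $F_i$ and $d_i$ be the values of $F$ and $d$ at $(t_i,x_i,\zeta_i)$.

\emph{One excursion.} For $i<\nu$ write $D=\zeta_{i+1}-\zeta_i$ and $s=\theta_{i+1}-\theta_i$, and let a prime denote a value at $x_{i+1}$. For $k=3$, Taylor's formula at $(t_i,\zeta_i)$ reads
\begin{align*}
F_{i+1}-F_i={}&D(u+\tilde u)_z+\tfrac12(D^2-s+\chi'-\chi)(u+\tilde u)_{zz}\\
&+\tfrac16\big(D^3+3D(\chi'-s)-\kappa_3s+\psi'-\psi\big)u_{zzz}+\mathscr R_i .
\end{align*}
For $k=2$ we omit $\tilde u$ and the term in $u_{zzz}$. The explicit terms have conditional mean zero by \ref{H2}, \eqref{eq:chi} and \eqref{eq:psi}.

Choose $c_1\in(0,1/4)$ so small that $\eta_i\le c_1d_i$ implies $d\ge d_i/2$ along the segment from $(t_i,\zeta_i)$ to $(t_{i+1},\zeta_{i+1})$. In that case \eqref{eq:der} gives $|\mathscr R_i|\le C(\eta_i/d_i)^{k+1}$. If $\eta_i>c_1d_i$, we bound each term separately, using that $F$ is bounded, and get $|\mathscr R_i|\le C(\eta_i/d_i)^k$. Hence
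\begin{equation}\label{eq:step}
|\EE(F_{i+1}-F_i\mid\cG_i)|+\PP(\eta_i>c_1d_i\mid\cG_i)\le Cd_i^{-2}\Omega(d_i).
\end{equation}

Let $\rho$ run through the numbers $2^jh$, $j\ge0$. At most $4\rho^2$ indices $i<\nu$ satisfy $d_i<2\rho$, and their $t_i$ are distinct positive integers. By \eqref{eq:box1}, such an index exists with probability at most $C\pi_\rho$, where $\pi_\rho=\rho/\sqrt n+\beta_n$. Since $\nu\le n$,
\begin{equation}\label{eq:sum}
\EE\sum_{i<\nu}d_i^{-2}\Omega(d_i)\le\Omega(\sqrt n)+C\sum_{\rho\le\sqrt n}\Omega(\rho)\pi_\rho .
\end{equation}

\emph{The last excursion.} We compare $F_\nu$ with $u(0,S_n)$. Let $i=\nu-1$, so that $t_i\le\eta_i^2$. The event $\eta_i>c_1d_i$ is controlled by \eqref{eq:step} and \eqref{eq:sum}. Off this event, after decreasing $c_1$ if necessary, $h+|z-a|\ge d_i/2$ for all $z$ between $S_n$ and $\zeta_\nu$. The first bound in \eqref{eq:der}, used for $t\le0$, then gives
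\[
|F_\nu-u(0,S_n)|\le Ch^2d_i^{-3}\min(\eta_i,d_i).
\]
Decompose according to the value of $t_i$ and to the $\rho$ with $\rho\le d_i<2\rho$. The mean of the right side is at most
\[
C\sum_\rho\frac{h^2\pi_\rho}{\rho^3}\sum_{t\ge1}\EE\big(\min(\xi,\rho);\xi^2\ge t\big)\le C\sum_\rho\frac{h^2}{\rho^2}\,\omega(\rho)\pi_\rho\le C\omega(h)\pi_h\le\frac CK\pi_h .
\]

\emph{Conclusion.} We have $F_0=\Phi(-a/\sqrt n)+O(h/\sqrt n)$ and $\EE u(0,S_n)=\PP(S_n+hB_1>a)$, with $B_1$ independent of the walk. By the smoothing inequality \cite[Lemma 1]{Bo82}, for any variable $Z$ independent of $B_1$ and any $s>0$,
\[
\sup_z|\PP(Z\le z)-\Phi(z)|\le2\sup_z|\PP(Z+sB_1\le z)-\Phi(z)|+Cs .
\]
Take $Z=S_n/\sqrt n$ and $s=h/\sqrt n$, and then the supremum over $x\in\KK$. By \eqref{eq:Om}, $\sum_{\rho\le\sqrt n}\Omega(\rho)\le C/K$. We obtain
\[
\beta_n\le\frac CK\beta_n+CK\omega(\sqrt n)+\frac C{\sqrt n}\sum_{\rho\le\sqrt n}\rho\,\Omega(\rho),
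\]
and the first term is absorbed for large $K$. For $k=2$ the last sum is at most $2\int_0^{\sqrt n}\omega(l)\,dl$. For $k=3$ it is at most $C\,\EE(\xi^3(1+\log\xi))$. The bounds on $\ee_n$ follow. \qed

\subsection{Proof of Proposition \ref{pr:gap}}\label{ss:gap}
Put $W=(1+N)^{1/(1+\gamma)}$. Then $|f|\le CW$, and $\bP^nW^s\le CW^s$ for $0\le s\le q$ by (S3) and Jensen's inequality.

\emph{Domination.} Let $\max(2,1+\gamma)<p<q$. By (S1) and (S3), $\bP^m(1+N)\le C+C\kappa^m(1+N)$. H\"older's inequality between the exponents $1$ and $\alpha$ gives, for some $\vartheta>0$,
\[
\bP^mW^p\le C\big(\kappa^m+(1+N)^{-1}\big)^{\vartheta}\,W^p .
\]
So, for large $m$ and $K$, we have $\bP^mW^p\le W^p/2$ outside $\KK=\{W\le K\}$. By iteration, $\EE_x(W(X_{jm})^p;\theta>jm)\le C2^{-j}W(x)^p$. Hence $\EE_x(W(X_k)^p;\theta\ge k)\le C2^{-k/m}W(x)^p$. Minkowski's inequality shows that
\[
\Sigma:=\sum_{k=0}^\theta W(X_k)\qquad\text{satisfies}\qquad\EE_x\Sigma^p\le CW(x)^p .
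\]
Since $\eta\le C\Sigma$, \ref{H1} holds with $w\le CW$ and $\PP(\xi>u)\le Cu^{-p}$. We take $p>2+\delta$.

\emph{Reduction to Poisson equations.} Suppose that $h_1,h_2,h_3$ and constants $\sigma^2,\kappa_3$ satisfy
\begin{equation}\label{eq:poisson}
\begin{aligned}
h_1-\bP h_1&=\bP f,\\
h_2-\bP h_2&=\bP(f^2+2fh_1)-\sigma^2,\\
h_3-\bP h_3&=\bP(f^3+3f^2h_1+3fh_2)-3\sigma^2h_1-\kappa_3,
\end{aligned}
\end{equation}
with $|h_j|\le C_sW^s$ for every $s>j$. The third equation is needed only when $\delta=1$. Put $r=h_1$, $\chi=h_2-h_1^2$, $\psi=h_3-3h_1h_2+2h_1^3$ and $Z_k=S_k+r(X_k)-r(x)$. Expanding the powers shows that
\[
Z_k,\qquad Z_k^2+\chi(X_k)-\sigma^2k,\qquad Z_k^3+3Z_k(\chi(X_k)-\sigma^2k)+\psi(X_k)-\kappa_3k
\]
are $\PP_x$-martingales. Up to time $\theta$ they are dominated by $C\Sigma^p$. Optional stopping gives \ref{H2}, \eqref{eq:chi} and \eqref{eq:psi}. The second martingale also shows that $\sigma^2=\lim n^{-1}\Var_x(S_n)$. By Theorem \ref{th:BE}, it remains to solve \eqref{eq:poisson}.

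\emph{Solution.} Let $\cH_d$ be the space of real measurable functions $h$ with the following property. For each $s>d$ there are constants $C,A>0$ and functions $h^t\in\cB$, $0<t\le1$, such that
\[
|h|\le CW^s,\qquad|h-h^t|\le CtW^s,\qquad\|h^t\|_\cB\le Ct^{-A}.
\]
These spaces increase with $d$, and $\cH_0$ contains the constants. It is enough to check the property for $s$ close to $d$. We prove two facts.

(a) \emph{If $h\in\cH_d$, $j\in\{1,2,3\}$ and $d+j<q$, then $\bP(f^jh)\in\cH_{d+j}$.} Let $\epsilon>0$ be small and take $h^t$ for $s=d+\epsilon$. Put $u=t_0t^{1/\epsilon}/3$ and $f_u=\sin(uf)/u$. Then $|f_u|\le|f|$ and $|f-f_u|\le Cu^\epsilon|f|^{1+\epsilon}$, so
\[
|\bP(f^jh)-\bP(f_u^jh^t)|\le CtW^{d+j+2\epsilon}.
\]
Moreover $u^jf_u^j$ is a fixed linear combination of the $e^{iluf}$, $|l|\le j$. By (S2), $\bP(f_u^jh^t)$ lies in $\cB$ and has norm at most $Cu^{-j}t^{-A}$.

(b) \emph{If $h\in\cH_d$ and $d<q$, then $\bP^nh$ converges to a constant $\bar h$, and $\hat h=\sum_{n\ge0}(\bP^nh-\bar h)$ belongs to $\cH_d$.} For $d<s<q$, (S1) and (S3) give
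\[
|\bP^nh-\boldsymbol\nu(h^t)|\le CtW^s+C\kappa^nt^{-A}W^{1+\gamma}.
\]
Letting $n\to\infty$ and then $t\to0$ shows that $\bP^nh$ tends to a constant $\bar h$, with $|\boldsymbol\nu(h^t)-\bar h|\le Ct$. The choice $t=\kappa^{n/(A+1)}$ gives $|\bP^nh-\bar h|\le Ce^{-cn}W^q$. We also have $|\bP^nh-\bar h|\le CW^s$. A weighted geometric mean of the two bounds gives $|\bP^nh-\bar h|\le Ce^{-cn}W^{s'}$ for any $s'>s$, with new constants. Now take $\hat h^t=\sum_{n\le C\log(2/t)}(\bP^nh^{t^2}-\bar h)$, with $C$ large. It is within $CtW^{s'}$ of $\hat h$ and has norm at most $Ct^{-2A-1}$. This proves (b).

Since $\hat h-\bP\hat h=h-\bar h$, facts (a) and (b) solve the equations \eqref{eq:poisson} one after the other, with $h_j\in\cH_j$ for $j<q$. The constant in the first equation vanishes by (S4). \qed

\subsection{Proof of Proposition \ref{pr:aff}}
Let $W(x)=1+|x|$. Grouping the steps in blocks of length $m$, we find non-negative i.i.d.\ triples $(a_j,a_j',a_j'')$ in $L^p$, not depending on $x$, with $\|a_1\|_p<1$ and
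\[
|X_{jm}|\le a_j|X_{(j-1)m}|+a'_j,\qquad\sum_{(j-1)m<k\le jm}W(X_k)\le a''_j\,W(X_{(j-1)m}).
\]
Choose $K\ge1$ with $\lambda:=\|a_1\|_p+\|a'_1\|_p/K<1$, and let $\KK=\{|x|\le K\}$. Put $u_0=\max(|x|,K)$, $u_j=a_ju_{j-1}+a'_j$ and $J=\inf\{j\ge1:u_j\le K\}$. Then $|X_{jm}|\le u_j$, $\theta\le mJ$ and $\|u_j\one_{\{J>j\}}\|_p\le\lambda^ju_0$. Therefore
\[
\Sigma\le2u_0+2\sum_{j\ge0}a''_{j+1}u_j\one_{\{J>j\}} .
\]
The right side has $L^p$-norm at most $Cu_0$, and it is the same variable for all $x\in\KK$. So \ref{H1} holds with $\xi\in L^p$.

Two copies of the chain driven by the same noise approach each other geometrically in $L^p$. Hence there is a stationary law with $p$ moments, and it is centred because $\EE b_1=0$. The operator $\bP$ preserves the polynomials of degree at most $j\le p$. For such a polynomial $h$, $\bP^nh$ converges geometrically to the stationary mean of $h$. Thus \eqref{eq:poisson} has polynomial solutions $h_j$ of degree at most $j$, for $j\le\min(p,3)$. The martingales of Section \ref{ss:gap} are dominated by $C\Sigma^j$, and Theorem \ref{th:BE} applies. \qed

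\subsection{Proof of Theorem \ref{th:iid}}
Let $\sigma=1$, $m=\lceil\varrho^2\rceil$ and $l=\sqrt m$, so that $\varrho\le l\le\sqrt2\varrho$. All constants below are absolute. By optional stopping, $V(y)=y+\EE|Y_\tau|=\lim_n\EE(Y_n;\tau>n)$.

\emph{A coarse walk.} Define
\[
S'_{2j}=S_{jm}/l,\qquad S'_{2j+1}=\min_{jm<k\le(j+1)m}S_k/l .
\]
This is a Markov walk whose state is a fixed point $*$ at even times and is the next increment at odd times. Take $\KK=\{*\}$. Then $\theta=2$, $r=0$ and the variance parameter is $1/2$. The inequalities of Doob and Rosenthal give $\EE\xi^3\le C(m^{3/2}+m\varrho)/l^3\le C$. The classical Berry--Esseen theorem gives $\beta_k\le Ck^{-1/2}$ for even $k$. The same holds for odd $k$, as we then add an independent variable whose absolute mean is at most $C$.

The coarse walk started at $y/l$ survives up to time $2j$ exactly when $\tau>jm$. So Theorems \ref{th:V} and \ref{th:main} give $V(y)\le y+Cl$ and, for multiples $n$ of $m$,
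\begin{equation}\label{eq:coarse}
|\PP(Y_n>a,\ \tau>n)-V(y)\ell_n(y)|\le\frac{Cl}{\sqrt n}\,\frac{y+l}{y+\sqrt n}.
\end{equation}

\emph{Short times.} We claim that
\begin{equation}\label{eq:short}
\EE(\tau\wedge4m)\le ClV(y).
\end{equation}
The function $\phi(z)=\int_0^z(1-\Phi(s/l))\,ds$ is increasing and concave, with $|\phi(z)|\le|z|$ and $\phi''\le-c/l$ on $[-2l,3l]$. Since $\EE(S_1^2;|S_1|\le2l)\ge1/2$, we have $\phi(z)-\EE\phi(z+S_1)\ge c/l$ for $0\le z\le l$. Let $\lambda=\inf\{k\ge0:Y_k>l\}$. Optional stopping for $\phi(Y_k)$ and for $Y_k$ gives $\EE(\tau\wedge\lambda)\le ClV(y)$ and $\PP(\lambda<\tau)\le V(y)/l$. These two bounds imply \eqref{eq:short}.

If $n<4m$, then $\PP(\tau>n)\le\min(1,ClV(y)/n)$ and $V(y)\ell_n(y)\le CV(y)/(y+\sqrt n)$. As $V(y)\ge y$, both are bounded by the right side in the theorem.

\emph{Long times.} Let $n\ge4m$ and choose $k\in[m,2m)$ such that $m$ divides $n-k$. Use the Markov property at time $k$, the harmonicity of $V$, and then \eqref{eq:coarse}, \eqref{eq:ell} and \eqref{eq:ratio} with $Y_k$ in place of $y_1$. We get
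\[
|\PP(Y_n>a,\ \tau>n)-V(y)\ell_n(y)|\le C\,\frac{\EE\big((Y_k+l)(|S_k|+l);\tau>k\big)}{\sqrt n\,(y+\sqrt n)} .
\]
If $y\ge l$, the numerator is at most $Cly\le ClV(y)$. If $y<l$, it is at most
\[
C\,\EE(Y_k^2+l^2;\tau>k)\le C\big(y^2+2\,\EE(\tau\wedge k)\big)\le ClV(y),
\]
by optional stopping for $Y_j^2-j$ and by \eqref{eq:short}. This proves the first assertion.

The two main terms in the theorem differ by $(V(y)-y)(\ell_n(0)-\ell_n(y))$. By \eqref{eq:ell} this is at most $Cly/(\sqrt n(y+\sqrt n))$ in absolute value, which proves the second assertion. \qed

\begin{thebibliography}{99}

\bibitem{Al} A.~K. Aleshkyavichene, Nonuniform estimate of speed of convergence of the distribution of the maxima of sequences of sums of independent random variables, \emph{Litovsk. Mat. Sb.} 13 (1973).

\bibitem{AL} M.~Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).

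\bibitem{BQ} Y.~Benoist and J.-F. Quint, Central limit theorem for linear groups, \emph{Ann. Probab.} 44 (2016), 1308--1340.

\bibitem{Bo76} E.~Bolthausen, On a functional central limit theorem for random walks conditioned to stay positive, \emph{Ann. Probab.} 4 (1976).

\bibitem{Bo82} E.~Bolthausen, Exact convergence rates in some martingale central limit theorems, \emph{Ann. Probab.} 10 (1982).

\bibitem{CSXZ} Z.-J. Cai, Q.-M. Shao, H.~Xiao and Z.-S. Zhang, Berry--Esseen bounds for products of random matrices under a $2+\delta$ polynomial moment, arXiv:2610.33342.

\bibitem{CDMP} C.~Cuny, J.~Dedecker, F.~Merlev\`ede and M.~Peligrad, Berry--Esseen type bounds for the left random walk on $GL_d(\RR)$ under polynomial moment conditions, \emph{Ann. Probab.} 51 (2023); arXiv:2211.00998.

\bibitem{DTW1} D.~Denisov, A.~Tarasov and V.~Wachtel, Berry--Esseen inequality for random walks conditioned to stay positive, arXiv:2412.08502.

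\bibitem{DTW2} D.~Denisov, A.~Tarasov and V.~Wachtel, Corrected diffusion approximation for random walks conditioned to stay positive, arXiv:2602.18120.

\bibitem{DW} D.~Denisov and V.~Wachtel, Random walks in cones, \emph{Ann. Probab.} 43 (2015).

\bibitem{DZ} D.~Denisov and K.~Zhang, Markov chains in the domain of attraction of Brownian motion in cones, arXiv:2309.16311.

\bibitem{Go} M.~I. Gordin, The central limit theorem for stationary processes, \emph{Soviet Math. Dokl.} 10 (1969).

\bibitem{GLLa} I.~Grama, R.~Lauvergnat and \'E.~Le Page, Limit theorems for affine Markov walks conditioned to stay positive, arXiv:1601.02991.

\bibitem{GLL} I.~Grama, R.~Lauvergnat and \'E.~Le Page, Limit theorems for Markov walks conditioned to stay positive under a spectral gap assumption, \emph{Ann. Probab.} 46 (2018); arXiv:1607.07757.

\bibitem{GLP} I.~Grama, \'E.~Le Page and M.~Peign\'e, Conditioned limit theorems for products of random matrices, \emph{Probab. Theory Related Fields} 168 (2017); arXiv:1411.0423.

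\bibitem{GQX} I.~Grama, J.-F. Quint and H.~Xiao, Conditioned limit theorems for hyperbolic dynamical systems, arXiv:2110.09838.

\bibitem{GX} I.~Grama and H.~Xiao, Gaussian heat kernel asymptotics for conditioned random walks, arXiv:2412.08932.

\bibitem{Ig} D.~L. Iglehart, Functional central limit theorems for random walks conditioned to stay positive, \emph{Ann. Probab.} 2 (1974).

\bibitem{Na} S.~V. Nagaev, On the speed of convergence of the distribution of maximum sums of independent random variables, \emph{Theory Probab. Appl.} 15 (1970).

\end{thebibliography}

\end{document}
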